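# The laws of Zipf and Benford and their thermodynamic structure in whole intermittent trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The laws of Zipf and Benford have been related to a single laminar passage near a tangent bifurcation, and to a Legendre transform left incomplete. We determine when these laws, and a complete Legendre transform, hold for the $n$ sorted iterates of a chaotic trajectory with a tangency of order $z\ge2$. For $z>2$ the generalized Zipf law holds with index $\alpha=z-1$. It holds uniformly up to rank $K_n$ in probability exactly when $K_n=o(n)$, and almost surely exactly when $\sum_n n^{-1}(K_n/n)^{1/\alpha}<\infty$. Benford's law holds in probability exactly when $z=2$. It never holds almost surely, and for $z=2$ we find all limit points of the digit distribution. For $z>2$ we also prove a large deviation principle for ranks. Its entropy and Massieu potential are Legendre conjugates that depend on the map only through $z$. They determine a rank curve that joins Zipf's law to a large-rank tail.

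## 1 Introduction

Two empirical rules recur in data of very different origin. Zipf's law says that the size $N(k)$ of the item of rank $k$ decays as a power of $k$, classically as $1/k$. Benford's law gives the first digit $d$ the frequency $\log_{10}(1+1/d)$. Pietronero et al. [1] obtained both from a parent density proportional to $N^{-\alpha}$, with $\alpha=2$ in the first case and $\alpha=1$ in the second.

Altamirano and Robledo [2] wrote the rank law for $\mathcal N$ data as

$$\log_\alpha N(k)=\log_\alpha N_{\max}-k/\mathcal N,\qquad \log_\alpha x=\frac{x^{1-\alpha}-1}{1-\alpha}.\tag{1}$$

They read Eq. (1) as the first half of a Legendre transform, and assumed for illustration that a steepest-descent principle supplies the second half. They also observed that it describes a trajectory of the Hu–Rudnick fixed-point map [3] for the tangency $x'=x+ux^z+\dots$, with rank as time and $\alpha=z$. Later work derived Eq. (1) from a maximum entropy principle [4] and built an analogous map for any parent density [5].

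In these analogies the rank is the clock of one laminar passage. An intermittent trajectory consists of many passages separated by chaotic bursts. Here we record $n$ iterates of such a trajectory, sort them, and prove three results about the resulting data.

The first is Eq. (1) with $\alpha=z-1$, together with the exact range of ranks on which it holds. The exponent comes from Thaler's invariant density, which behaves as $x^{1-z}$ [6]. That density and the ratio ergodic theorem [7] describe data of fixed size, whose ranks are only of order $n^{1/\alpha}$. Theorem 1 covers all ranks $o(n)$. Related classical results are the ratio theorems for independent samples [8] and the integral test for the zeros of a random walk [9].

The second concerns first digits. Benford's law is well understood for orbits that converge to a fixed point [10]. For recurrent intermittent orbits it amounts to the vanishing of the time averages of $x^{\mathrm i\omega}$. Lenci and Munday [11] raised the almost sure convergence of such averages as a problem, with the Farey map among their examples. Theorem 2 settles it for every quadratic tangency in our class, including that map. The proof isolates the longest laminar passage, an idea from the trimmed laws of large numbers [12, 13]. Coates and Schindler [14] recently used those laws to find the limit points of empirical measures for maps with several neutral fixed points.

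The third is a complete Legendre transform. The phase transition of intermittent maps [15] and large deviations of renewal processes at speed $n$ [16] are known for fixed observables. Ranking requires a threshold that moves toward the tangency as $n$ grows. Theorem 3 treats this regime, where the speed is smaller and the potentials become universal. The equation defining the potential has the form familiar from pinning models [17].

Section 2 describes the data and two basic estimates. Sections 3 and 4 derive the laws of Zipf and Benford. Section 5 develops the thermodynamic structure, and Section 6 gives a summary and discussion.

## 2 Ranked data from the tangent bifurcation

Let $T$ be a map of $[0,1]$ with two branches, on $[0,c]$ and $(c,1]$. We assume that each branch extends to a monotone $C^2$ bijection from its closed domain onto $[0,1]$. We also assume that $|T'|>1$ wherever the branch is nonzero, and that

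$$T(x)=x+ux^z+o(x^z),\qquad u>0,\quad z\ge2 .$$

Examples are $x+x^z \bmod 1$ and the Farey map. Put $\alpha=z-1$ and $\gamma=1/\alpha$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

Let $c_0=1$ and let $c_{m+1}$ be the left preimage of $c_m$. Since $c_{m+1}^{-\alpha}-c_m^{-\alpha}\to\alpha u$, we have

$$c_m\sim(\alpha um)^{-\gamma}.\tag{2}$$

We call $I_m=(c_{m+1},c_m]$ the cell of index $m$. Let $\tau$ be the return time to $Y=I_0$. An *excursion* of length $\tau$ visits $I_0,I_{\tau-1},\dots,I_1$, once each and in that order.

The return map $F=T^\tau$ sends each interval $\{\tau=r\}$ onto $Y$. It is uniformly expanding, because its last step lands in $Y$. As $\ln|T'|$ is Lipschitz on each branch and the cell lengths are summable, distortion along an excursion is bounded. Summing once more over the cells gives $|\ln(F'(y)/F'(y'))|\le C|Fy-Fy'|$ on each branch.

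We use the standard properties of such maps [7, 18]:

- $F$ has an ergodic invariant probability $\mathbb P$ with a positive Lipschitz density.
- Its transfer operator $\mathcal L$ with respect to $\mathbb P$, acting on Lipschitz functions, has the simple eigenvalue $1$. The rest of the spectrum lies in a smaller disc.
- Write $\tau_j=\tau\circ F^j$. There is $D$ such that, for nonnegative $X=X(\tau_0,\dots,\tau_{j-1})$ and $X'=X'(\tau_j,\tau_{j+1},\dots)$,

$$D^{-1}\,\mathbb EX\,\mathbb EX'\le\mathbb E(XX')\le D\,\mathbb EX\,\mathbb EX'.\tag{3}$$

Equation (3) and Lévy's conditional Borel–Cantelli lemma have a consequence that we use twice. If $E_j$ depends only on $\tau_j$ and $\sum\mathbb P(E_j)=\infty$, then almost surely infinitely many $E_j$ occur.

We draw $x_0$ from $\mathbb P$. A uniform draw from $Y$ gives the same three theorems, since the densities are comparable. The data are $x_t=T^tx_0$ for $0\le t<n$, sorted as $N(1)\ge\dots\ge N(n)$. Define

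$$k_n(x)=\#\{t<n:x_t>x\},\qquad S_j=\tau_0+\dots+\tau_{j-1},\qquad M_n=\#\{j\ge0:S_j<n\}.$$

Thus $k_n$ is the rank function and $M_n$ is the number of excursions begun. With $W_M(m)=\sum_{j<M}\min(\tau_j,m)$,

$$W_{M_n-1}(m)\le k_n(c_m)\le W_{M_n}(m).\tag{4}$$

The event $\tau>m$ is the event $Tx_0\le c_m$. Hence $\mathbb P(\tau>m)\sim am^{-\gamma}$ for some $a>0$, and

$$G(m):=\mathbb E\min(\tau,m)\sim\begin{cases}a\,m^{1-\gamma}/(1-\gamma),&z>2,\\ a\ln m,&z=2,\end{cases}\qquad \mathbb E\min(\tau,m)^2\le Cm^{2-\gamma}.\tag{5}$$

Let $H(x)$ be the mean number of points of one excursion that exceed $x$. This is the invariant measure of $(x,1]$. It is continuous and strictly decreasing, and $H(c_m)=G(m)$. Equations (2) and (5) give

$$H(x)\sim-A\log_\alpha x\quad(x\to0),\qquad A=a\alpha(\alpha u)^{\gamma-1}.\tag{6}$$

The following estimates control the dependence between excursions. The first is the usual perturbation argument for transfer operators [18].

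**Lemma 1.** *If $g=g(\tau)$ is real and $\eta=\mathbb E|e^g-1|$ is small enough, then for all $M\ge0$,*

$$\tfrac12\lambda^M\le\mathbb E\exp\sum_{j<M}g(\tau_j)\le2\lambda^M,\qquad \ln\lambda=\mathbb E(e^g-1)+O(\eta^2).$$

*Proof.* Put $\mathcal L_g\psi=\mathcal L(e^g\psi)$. By the distortion bound, the branch $\{\tau=r\}$ contributes to $\mathcal L$ an operator of norm at most $C\,\mathbb P(\tau=r)$. So $\|\mathcal L_g-\mathcal L\|\le C\eta$, and $\mathcal L_g$ has a real eigenvalue $\lambda$ with eigenfunction $\psi=1+O(\eta)$, $\mathbb E\psi=1$. Then $\lambda=\mathbb E(e^g\psi)=1+\mathbb E(e^g-1)+O(\eta^2)$. The expectation to be bounded is $\mathbb E\mathcal L_g^M1$, and $\psi/2\le1\le2\psi$. ∎

**Lemma 2.** *There is $b_0>0$ such that, if $g$ is real, $|g(\tau)|\le\min(\tau,m)$ and $0<b\le b_0$, then*

$$\mathbb P\Big(\max_{M\le L}\Big|\sum_{j<M}\big(g(\tau_j)-\mathbb Eg\big)\Big|\ge y\Big)\le C\exp\big(-by/m+Cb^2Lm^{-\gamma}\big).$$

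*Proof.* Put $X_M=(b/m)\sum_{j<M}(g(\tau_j)-\mathbb Eg)$. Apply Lemma 1 to $bg/m$. By Eq. (5), both $\mathbb E(bg/m)^2$ and $\eta^2$ are $O(b^2m^{-\gamma})$, so $\mathbb Ee^{X_L}\le2\exp(Cb^2Lm^{-\gamma})$.

Now split this expectation according to the first $M$ with $X_M\ge by/m$. Jensen's inequality gives $\mathbb Ee^{X_L-X_M}\ge1$, so Eq. (3) yields

$$\mathbb Ee^{X_L}\ge D^{-1}e^{by/m}\,\mathbb P\big(\max_{M\le L} X_M\ge by/m\big).$$

The same argument applies to $-g$. ∎

## 3 Derivation of the law of Zipf

Define the predicted size $N^*(k)$ and the largest error up to rank $K$ by

$$H(N^*(k))=\frac{k}{M_n},\qquad \Delta_n(K)=\max_{k\le K}\Big|\ln\frac{N(k)}{N^*(k)}\Big| .$$

For $z>2$ and $k/M_n\to\infty$, Eq. (6) makes $N^*(k)$ asymptotic to the solution of Eq. (1) with $N_{\max}=1$ and $\mathcal N=AM_n$. The effective sample size is therefore proportional to the number of excursions. It remains random for large $n$, since $M_n/n^\gamma$ has a Mittag-Leffler limit law [7].

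**Theorem 1.** *Let $z>2$ and let $1\le K_n\le n$ be a nondecreasing sequence of integers.*

*(a) $\Delta_n(K_n)\to0$ in probability if and only if $K_n/n\to0$.*

*(b) If*

$$\sum_n\frac1n\Big(\frac{K_n}{n}\Big)^{\gamma}<\infty,\tag{7}$$

*then $\Delta_n(K_n)\to0$ almost surely. Otherwise $\limsup\Delta_n(K_n)=\infty$ almost surely.*

*Proof.* By monotonicity, the series (7) converges exactly when $\sum_i(K_{2^i}/2^i)^\gamma$ does.

*Small ranks.* The ergodic theorem for $F$ gives $k_n(x)/M_n\to H(x)$ for all rational $x>0$, almost surely. Since $H$ is continuous and strictly decreasing, $\Delta_n(\min(n,QM_n))\to0$ almost surely for every fixed $Q$.

*An exceptional event.* Fix a small $\varepsilon>0$, and use only levels $m$ of the form $\lceil(1+\varepsilon)^i\rceil$. Let $\mathcal D(L,m)$ be the event that

$$|W_M(m)-MG(m)|>\varepsilon LG(m)\quad\text{for some }M\le2L.$$

Lemma 2, with $b$ a small multiple of $\varepsilon$, bounds its probability by $C\exp(-\kappa Lm^{-\gamma})\le C(m^\gamma/L)^2$. We need the joint bound

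$$\mathbb P\big(\mathcal D(L,m),\ S_{2L}\ge n\big)\le CLn^{-\gamma}(m^\gamma/L)^2 .\tag{8}$$

To prove it, bound the indicator of $S_{2L}\ge n$ by $\sum_{j<2L}\min(\tau_j/n,1)$. Each term has mean $G(n)/n\le Cn^{-\gamma}$. If $m>\varepsilon LG(m)/3$, then $m^\gamma/L\ge\kappa$ and Eq. (8) follows at once.

Otherwise excursion $j$ contributes at most $\varepsilon LG(m)/3$ to the deviation. On $\mathcal D(L,m)$, a deviation of at least that size must then occur among the excursions before $j$ or among those after $j$. Equation (3) decouples either event from $\tau_j$, and Lemma 2 bounds its probability as before. Summing over $j$ proves Eq. (8).

Call $(L,m)$ *admissible* for $K$ if $L\ge K^\gamma$ is a power of two and $LG(m)\le2K$. By Eq. (5), admissible pairs satisfy

$$m^\gamma/L\le C(K^\gamma/L)^{1/(1-\gamma)}\le CK^\gamma/L .$$

Let $\mathcal E(n,K)$ be the union of $\{S_{\lceil2K^\gamma\rceil}\ge n\}$ and the events in Eq. (8) over admissible pairs. The first event has probability at most $CK^\gamma G(n)/n$. The sums over $m$ and $L$ are geometric, so

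$$\mathbb P(\mathcal E(n,K))\le C(K/n)^\gamma+C\sum_LLn^{-\gamma}(K^\gamma/L)^2\le C(K/n)^\gamma .\tag{9}$$

*Large ranks.* Suppose $\mathcal E(n,K)$ does not occur. Consider a record of any length $n'\ge n$, and put $M=M_{n'}$. Then $M>2K^\gamma$. Choose the power of two with $L\le M<2L$, so that $L\ge K^\gamma$ and $S_{2L}\ge n$. No admissible $\mathcal D(L,m)$ occurs. Once $M\ge1/\varepsilon$, Eq. (4) gives

$$|k_{n'}(c_m)-MG(m)|\le2\varepsilon MG(m)\quad\text{whenever }LG(m)\le2K.$$

Let $QM\le k\le K$, with $Q=Q(\varepsilon)$ large. Let $m_-$ be the largest level with $(1+2\varepsilon)MG(m_-)<k$, and $m_+$ the smallest with $(1-2\varepsilon)MG(m_+)\ge k$. By Eq. (5), $m_+/m_-=1+O(\varepsilon)$ and $LG(m_+)\le2K$. Both $N(k)$ and $N^*(k)$ therefore lie in $(c_{m_+},c_{m_-}]$. Their ratio is $1+O(\varepsilon)$, with a constant that depends only on $z$.

Equation (9) with $K=K_n$ now proves convergence in (a). For (b), take $n=2^i$, $K=K_{2n}$ and $n\le n'\le2n$, and apply the Borel–Cantelli lemma. In both cases let $\varepsilon\to0$.

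*Necessity.* Let $R(k)$ be the index of the cell containing $N(k)$. For $k\le K$ we claim that

$$R(k)<K\quad\text{or}\quad R(K)\le2R(k).\tag{10}$$

If $R(k)\ge K$, fewer than $K$ data lie in $I_0,\dots,I_{K-1}$, so no completed excursion has length $K$ or more. All data in deeper cells then belong to the unfinished excursion and occupy consecutive cells. Hence $R(K)=R(k)+K-k\le2R(k)$.

Now suppose $M_n\le\delta^2K^\gamma$ with $\delta$ small, and take $k=\lceil\delta K\rceil$. Equation (6) gives

$$N^*(k)\le C\delta^\gamma c_K,\qquad N^*(k)/N^*(K)\ge\kappa\delta^{-\gamma},$$

with constants independent of $\delta$. By Eq. (10), either $N(k)>c_K$ or $N(k)/N(K)\le C$. In both cases

$$\Delta_n(K)\ge\tfrac\gamma2\ln(1/\delta)-C.\tag{11}$$

The inequality $M_n\le\delta^2K_n^\gamma$ holds whenever $\tau_j\ge n$ for some $j$ with $j+1\le\delta^2K_n^\gamma$. By Eq. (3), this has probability at least

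$$1-\big(1-D^{-1}\mathbb P(\tau\ge n)\big)^{\lfloor\delta^2K_n^\gamma\rfloor}.$$

This stays away from zero along any subsequence on which $K_n/n$ does, which completes (a).

If the series (7) diverges, then $K_n\to\infty$. Let $n_j$ be the least $n$ with $\delta^2K_n^\gamma\ge j+1$. Then

$$\sum_j\mathbb P(\tau_j\ge n_j)\ge\kappa\sum_i2^{-i\gamma}\,\#\{j:n_j\le2^i\}=\kappa\sum_i2^{-i\gamma}\lfloor\delta^2K_{2^i}^\gamma\rfloor=\infty .$$

So Eq. (11) holds at infinitely many times $n_j$, almost surely. Letting $\delta\to0$ completes (b). ∎

For example, the law holds almost surely up to rank $n/(\ln n)^p$ exactly when $p>\alpha$.

The shape of $N^*$ at small ranks depends on the map. There are maps for which it equals Eq. (1) at every rank, including the bend at the top. Following the approach of Thaler [19], we choose one branch and let invariance determine the other. For $0<u\le1$ define the inverse branches by

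$$y_0(x)=x(1+\alpha ux^\alpha)^{-\gamma},\qquad \log_\alpha y_1(x)=\log_\alpha y_0(x)-\log_\alpha x .$$

The left branch is exactly the Hu–Rudnick map. The function $y_1$ is $C^2$ and decreases from $1$ to $y_0(1)$, with

$$0<|y_1'|=y_1^\alpha x^{-\alpha}\big[1-(1+\alpha ux^\alpha)^{-\gamma}\big]<u\qquad(x>0),$$

and $y_1'(0)=-u$. So the map belongs to our class. The preimage of $(x,1]$ is the interval between $y_0(x)$ and $y_1(x)$, and the definition of $y_1$ says that $x^{-\alpha}dx$ is invariant. Thus Eq. (6) is an equality for all $x$. The case $\alpha=u=1$ is the Farey map.

## 4 Derivation of the law of Benford

The significant digits of the data are described by the measure

$$\nu_n=\frac1n\sum_{t<n}\delta_{\log_{10}x_t\bmod1}$$

on the circle. Benford's law is the uniform measure $\nu_B$. Convergence below is weak convergence, and any base greater than one can replace ten.

For $0\le v\le1$, let $U_{v,\theta}$ be the law of $\theta-\log_{10}\xi \bmod 1$, where $\xi$ is uniform on $[v,1]$. It is the digit law of a density proportional to $N^{-2}$ on $[10^\theta,10^\theta/v]$, and a point mass when $v=1$. This is the generalized Benford law of [1, 2] with index $2$.

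**Theorem 2.** *(a) $\nu_n\to\nu_B$ in probability if and only if $z=2$.*

*(b) For $z=2$, the set of limit points of $\nu_n$ is almost surely*

$$\{(1-w)\nu_B+wU_{v,\theta}:\ v,w,\theta\in[0,1]\}.\tag{12}$$

*(c) For every $z\ge2$, almost surely $\nu_n$ does not converge to $\nu_B$.*

*Proof.* Let $z=2$. For $2^\ell\le n<2^{\ell+1}$ put

$$m=\lfloor2^\ell\ell^{-1/3}\rfloor,\qquad L=\lceil3\cdot2^\ell/G(m)\rceil ,$$

so that $L/m=O(\ell^{-2/3})$. Call an excursion *long* if $\tau>m$. Among the first $L$ excursions, the probability of a long one is $O(\ell^{-2/3})$. By Eq. (3), the probability of two is $O(\ell^{-4/3})$. Almost surely, then, there is at most one for all large $\ell$.

*The data above $c_m$.* For real $\omega\ne0$ put $g_\omega(\tau)=\sum_{1\le r<\min(\tau,m)}r^{-\mathrm i\omega}$. The partial sums of $\sum r^{-1-\mathrm i\omega}$ are bounded, so

$$\mathbb Eg_\omega=\sum_{1\le r<m}r^{-\mathrm i\omega}\,\mathbb P(\tau>r)=o(\ln m).$$

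Apply Lemma 2, with $b=b_0$ and $y=\varepsilon2^\ell$, to $\min(\tau,m)$ and to the real and imaginary parts of $g_\omega$. The bound $C\exp(-b_0\varepsilon\ell^{1/3})$ is summable in $\ell$. Hence, almost surely and uniformly in $M\le L$,

$$W_M(m)=MG(m)+o(n),\qquad \sum_{j<M}g_\omega(\tau_j)=o(n).\tag{13}$$

In particular $S_L\ge W_L(m)>n$, so $M_n\le L=o(n)$.

By Eq. (2), $x^{\mathrm i\omega}=(ur)^{-\mathrm i\omega}+o(1)$ on $I_r$ as $r\to\infty$. Each fixed cell holds at most $M_n=o(n)$ data. The unfinished excursion holds at most $m=o(n)$ data above $c_m$. Therefore

$$\sum_{t<n,\ x_t>c_m}x_t^{\mathrm i\omega}=o(n).$$

Taking $\omega$ to be the nonzero integer multiples of $2\pi/\ln10$ covers all nontrivial Fourier coefficients of $\nu_n$.

*The remaining data.* Let $w_n$ be the fraction of data not exceeding $c_m$. These belong to a single long excursion and occupy consecutive cells $r_1,\dots,r_2$, with $r_1\ge m$. Since $x\sim1/(ur)$ in these cells, we obtain almost surely

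$$\nu_n=(1-w_n)\nu_B+w_nU_{r_1/r_2,\,-\log_{10}(ur_2)}+o(1),\tag{14}$$

where the error tends to zero in each Fourier coefficient. The set (12) is compact, so it contains every limit point. Also $w_n=0$ with probability tending to one, which proves convergence in (a).

*Every limit point occurs.* Fix $v,w\in(0,1)$, a phase $\theta$ and a small $\delta>0$. For large integers $p$ put

$$t_p=10^{p-\theta}/u,\qquad n_p=\lfloor(1-v)t_p/w\rfloor,\qquad J_p=\frac{(1-w)n_p}{a\ln n_p}.$$

For $J_p\le j\le(1+\delta)J_p$ let $E_j$ be the event $t_p\le\tau_j\le(1+\delta)t_p$. These ranges of $j$ are disjoint, and

$$\sum_j\mathbb P(E_j)\ge\kappa\sum_pJ_p/t_p\ge\kappa\sum_p1/p=\infty.$$

So infinitely many $E_j$ occur almost surely.

When $E_j$ occurs with $p$ large, take the $m$ and $L$ belonging to $n_p$. Then $j<L$, and excursion $j$ is the only long one among the first $L$. Equation (13) gives $S_j=W_j(m)=(1-w+O(\delta))n_p$. At time $n_p$ this excursion has therefore run for $(1-v+O(\delta))t_p$ steps. In Eq. (14) we get

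$$w_{n_p}=w+O(\delta),\qquad r_2=(1+O(\delta))t_p,\qquad r_1/r_2=v+O(\delta).$$

Let $\delta\to0$ and let the parameters run through a countable dense set. The set of limit points is closed, so (b) follows, and with it (c) for $z=2$.

*The case $z>2$.* For small $\delta$, the events $\{S_j\le\delta n,\ \tau_j>n/\delta\}$ are disjoint. Put $K=\lfloor\delta n\rfloor$. For $j\le K/(2G(K))$, Markov's inequality gives $\mathbb P(S_j>K)\le jG(K)/K\le1/2$. By Eq. (3), the union of these events has probability at least

$$D^{-1}\,\mathbb P(\tau>n/\delta)\,\frac{K}{4G(K)}\ge\kappa\delta^{2\gamma}$$

for all large $n$. On this union, a fraction at least $1-2\delta$ of the data lies in cells with indices between $(1-\delta)\tau_j$ and $\tau_j$. Their logarithms lie in an arc of length $O(\delta)$. So $\nu_n$ does not converge to $\nu_B$ in probability.

Finally, the event $\nu_n\to\nu_B$ is $F$-invariant. It cannot have probability one, so by ergodicity it has probability zero. ∎

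For the problem raised in [11], take the base $e^{2\pi/|\omega|}$. At a quadratic tangency the averages $n^{-1}\sum_{t<n}x_t^{\mathrm i\omega}$ tend to zero in probability. Their limit points nevertheless fill the closed unit disc almost surely.

Equation (12) also shows where the index $\alpha=z$ of [2] appears in a whole trajectory. It governs the occasions on which one laminar passage takes up a finite fraction of the record.

## 5 The rank law as a thermodynamic relation

Let $z>2$. Choose a reference size $c_m$ with

$$m=m_n\to\infty,\qquad V=n/m\to\infty .$$

The number $V$ will be the system size. Define the relative rank $\rho_n(s)=k_n(c_{\lfloor sm\rfloor})/n$, which belongs to the size $c_{\lfloor sm\rfloor}\sim s^{-\gamma}c_m$. For fixed $s_1,\dots,s_d>0$ and $\beta\in\mathbb R^d$, the partition function is

$$Z_n(\beta)=\mathbb E\exp\Big(V\sum_i\beta_i\rho_n(s_i)\Big).$$

For $f\ge0$ put

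$$\Psi(\beta,f)=\int_0^\infty\big(1-e^{\varphi(r)-fr}\big)r^{-1-\gamma}dr,\qquad \varphi(r)=\sum_i\beta_i\min(r,s_i).$$

This function is continuous and increases strictly to infinity with $f$. Define the Massieu potential, the entropy and a weight by

$$f(\beta)=\min\{f\ge0:\Psi(\beta,f)\ge0\},\qquad \sigma(\rho)=\inf_\beta\,[f(\beta)-\beta\cdot\rho],$$

$$q_\beta(r)=e^{\varphi(r)-f(\beta)r}\,r^{-1-\gamma}.$$

These depend on the map only through $z$.

**Theorem 3.** *(a) $V^{-1}\ln Z_n(\beta)\to f(\beta)$. The vector $(\rho_n(s_i))_i$ satisfies a large deviation principle with speed $V$ and rate $-\sigma$.*

*(b) Let $d=1$, $s_1=1$ and $0<\rho<1$. The equation of state $\rho=f'(\beta)$ has a unique solution $\beta>0$, and*

$$\lim_{n\to\infty}V^{-1}\ln\mathbb P\big(k_n(c_m)\ge\rho n\big)=\sigma(\rho)=f(\beta)-\beta\rho .\tag{15}$$

*(c) Conditioned on the event in Eq. (15), for every $s>0$,*

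$$\rho_n(s)\to\frac{\int_0^\infty\min(r,s)\,q_\beta(r)\,dr}{\int_0^\infty r\,q_\beta(r)\,dr}\quad\text{in probability}.\tag{16}$$

*Proof.* *Regularity.* The function $f(\beta)$ is continuous and $f(0)=0$. Where $f>0$, the implicit function theorem shows that it is analytic and that $\partial f/\partial\beta_i$ is the ratio in Eq. (16) with $s=s_i$. As $f\to0$ with $\beta$ bounded, the numerator stays bounded, while the denominator diverges because $\gamma<1$. By the mean value theorem, $f$ is therefore $C^1$ on $\mathbb R^d$, with zero gradient wherever $f=0$.

*Reduction to excursions.* Keep $m$ fixed and put, for any time $t$,

$$X(t)=\frac1m\sum_i\beta_ik_t(c_{\lfloor s_im\rfloor}),\qquad g(\tau)=\frac1m\sum_i\beta_i\min(\tau,\lfloor s_im\rfloor).$$

Then $Z_n=\mathbb Ee^{X(n)}$ and $X(S_M)=\sum_{j<M}g(\tau_j)$. Moreover $|X(t)-X(t')|\le C|t-t'|/m$, and $X(t)=X(S_M)+O(1)$ for $S_M<t\le S_{M+1}$.

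Fix $h>0$. We have $|e^{g-h\tau/m}-1|\le C\min(\tau/m,1)$, so Lemma 1 applies to $g-h\tau/m$ with $\eta=O(m^{-\gamma})$. On $(0,\infty]$, the law of $\tau/m$ multiplied by $m^\gamma$ converges vaguely to $a\gamma r^{-1-\gamma}dr$. The region $\tau\le\delta m$ contributes $O(\delta^{1-\gamma})$ to $m^\gamma\mathbb E|e^{g-h\tau/m}-1|$, by Eq. (5). The corresponding eigenvalue therefore satisfies

$$\ln\lambda_h=-a\gamma m^{-\gamma}\big(\Psi(\beta,h)+o(1)\big).\tag{17}$$

*Upper bound.* Let $h>f(\beta)$, so that $1-\lambda_h\ge\kappa m^{-\gamma}$. Compare $X(n)$ with $X(t)$ for $n\le t<n+m$, and then group all times by excursion. Equation (3) and Lemma 1 give

$$\begin{aligned}me^{-hV}Z_n&\le C\sum_{t\ge1}e^{-ht/m}\,\mathbb Ee^{X(t)}\\ &\le C\sum_{M\ge0}\mathbb E\big[e^{X(S_M)-hS_M/m}\min(\tau_M,m)\big]\le\frac{CG(m)}{1-\lambda_h}\le Cm .\end{aligned}$$

Thus $\limsup V^{-1}\ln Z_n\le f(\beta)$.

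*Lower bound when $f=f(\beta)>0$.* Put $\Psi'=\partial_f\Psi(\beta,f)>0$ and $M=\lfloor Vm^\gamma/(a\gamma\Psi')\rfloor$. By Eq. (17), for each $h>0$,

$$V^{-1}\ln\mathbb Ee^{X(S_M)-hS_M/m}\to-\Psi(\beta,h)/\Psi'.$$

At $h=f$ the limit has value $0$ and derivative $-1$. So the expectation at $h=f$ is $e^{o(V)}$. Chernoff's bound, with $h$ slightly above and below $f$, shows that the event $|S_M-n|>\delta n$ contributes at most $e^{-\kappa V}$ to it. On the complementary event,

$$X(n)\ge X(S_M)-fS_M/m+(f-C\delta)V .$$

Hence $\liminf V^{-1}\ln Z_n\ge f-C\delta$ for every $\delta>0$.

*Lower bound when $f(\beta)=0$.* Convexity and $Z_n(0)=1$ give $\ln Z_n(\beta)\ge-\delta^{-1}\ln Z_n(-\delta\beta)$. By the upper bound,

$$\liminf V^{-1}\ln Z_n(\beta)\ge-f(-\delta\beta)/\delta .$$

This tends to zero with $\delta$, because $\nabla f(0)=0$.

The limit $f$ is finite and differentiable everywhere. The Gärtner–Ellis theorem [20, Theorem 2.3.6] then gives the large deviation principle with its Legendre transform as rate. This proves (a).

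*Proof of (b).* Here $f=0$ for $\beta\le0$. For $\beta>0$ we have $0<f\le\beta$, the upper bound because $\rho_n\le1$. For a sufficiently large constant $C$ and all $\beta>C$,

$$\Psi(\beta,\beta-C)\le\int_0^1(1-e^{Cr})r^{-1-\gamma}dr+1/\gamma<0,$$

so $f\ge\beta-C$. Being convex and analytic on $(0,\infty)$, $f$ thus has a derivative that increases strictly from $0$ to $1$. The rate $-\sigma$ is continuous and increasing on $(0,1)$, and Eq. (15) follows from (a).

*Proof of (c).* Let $\mathbb P_\beta$ have density $e^{\beta V\rho_n(1)}/Z_n(\beta)$. Apply (a) with the two levels $1$ and $s$. Under $\mathbb P_\beta$, the scaled cumulant generating function of $\rho_n(s)$ converges to a function whose derivative at zero is the ratio in Eq. (16). Any fixed deviation from that ratio therefore has $\mathbb P_\beta$-probability at most $e^{-\kappa V}$. By Eq. (15), every event $E$ satisfies

$$\mathbb P(E\mid\rho_n(1)\ge\rho)\le\frac{e^{-\beta\rho V}Z_n(\beta)}{\mathbb P(\rho_n(1)\ge\rho)}\,\mathbb P_\beta(E)=e^{o(V)}\,\mathbb P_\beta(E).$$

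This proves (c). ∎

Equation (15) is a complete Legendre transform in which the rank plays the part of the energy. Its extremum principle is a consequence of the dynamics.

The deformation index is now a critical exponent. For $d=1$, $s_1=1$ and small positive $\beta$ and $f$,

$$\Psi(\beta,f)=\frac{\Gamma(1-\gamma)}{\gamma}f^\gamma-\frac{\beta\,(1+o(1))}{\gamma(1-\gamma)} .$$

Solving $\Psi=0$ and using convexity to differentiate the result gives

$$f(\beta)\sim\Big(\frac{\beta}{\Gamma(2-\gamma)}\Big)^{\alpha},\qquad \sigma(\rho)\sim-(\alpha-1)\Big(\frac{\Gamma(2-\gamma)\,\rho}{\alpha}\Big)^{\alpha/(\alpha-1)}$$

as $\beta,\rho\to0^+$. Write $N=c_m$, so that $V\sim\alpha unN^\alpha$. To this order, and at fixed $n$, the total entropy $V\sigma(k/n)$ depends on $k$ and $N$ only through $kN^{\alpha-1}$. Its level curves are the Zipf laws $N\propto k^{-1/(\alpha-1)}$.

Equation (16) gives the rank curve once one rank is prescribed. As $s\to0$ it is asymptotically proportional to $s^{1-\gamma}$, that is, to $N^{1-\alpha}$, which is Zipf's law again. As $s\to\infty$ its distance from $1$ is asymptotically proportional to $s^{-1-\gamma}e^{-f(\beta)s}$. The conditioned data thus have a large-rank tail, with a cutoff set by the Massieu potential.

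## 6 Summary and discussion

We have determined when the sorted iterates of an intermittent map obey the laws of Zipf and Benford. The range of ranks in Theorem 1 is optimal, both in probability and almost surely. Theorem 2 identifies the quadratic tangency as the only one with $z\ge2$ that gives Benford's law, and describes all of its recurrent departures from that law. Theorem 3 supplies an entropy, a conjugate potential and an equation of state, where the second step of the Legendre transform had previously been assumed.

The passage from one laminar episode to a whole trajectory lowers the index from $z$ to $z-1$. An episode that reaches $x$ spends a time proportional to $x^{-z}dx$ there, but only a fraction of episodes proportional to $x$ reach it. Consequently the generic quadratic tangency produces Benford's law, while the classical Zipf law $N\propto1/k$ belongs to the cubic tangency.

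Our results concern two-branch maps exactly at tangency, with $z\ge2$ and smooth reinjection. We have not treated the shift off tangency used in [2] to fit empirical tails, and we make no claim that a particular data set is generated by such a map.

## References

1. L. Pietronero, E. Tosatti, V. Tosatti, A. Vespignani, Physica A **293**, 297 (2001).
2. C. Altamirano, A. Robledo, Eur. Phys. J. B **81**, 345 (2011); arXiv:1008.1614.
3. B. Hu, J. Rudnick, Phys. Rev. Lett. **48**, 1645 (1982).
4. G. C. Yalcin, A. Robledo, M. Gell-Mann, Proc. Natl. Acad. Sci. USA **111**, 14082 (2014).
5. C. Velarde, A. Robledo, PLoS ONE **14**, e0211226 (2019).
6. M. Thaler, Israel J. Math. **37**, 303 (1980).
7. J. Aaronson, *An Introduction to Infinite Ergodic Theory* (American Mathematical Society, 1997).
8. J. A. Wellner, Z. Wahrsch. Verw. Gebiete **45**, 73 (1978).
9. K. L. Chung, G. A. Hunt, Ann. of Math. **50**, 385 (1949).
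10. A. Berger, L. A. Bunimovich, T. P. Hill, Trans. Amer. Math. Soc. **357**, 197 (2005).
11. M. Lenci, S. Munday, Chaos **28**, 083111 (2018); arXiv:1804.05359.
12. H. G. Diamond, J. D. Vaaler, Pacific J. Math. **122**, 73 (1986).
13. J. Aaronson, H. Nakada, Stochastic Process. Appl. **104**, 173 (2003).
14. D. Coates, T. I. Schindler, arXiv:2611.15955 (2026).
15. T. Prellberg, J. Slawny, J. Stat. Phys. **66**, 503 (1992).
16. R. Lefevere, M. Mariani, L. Zambotti, Stochastic Process. Appl. **121**, 2243 (2011).
17. M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).
18. J. Aaronson, M. Denker, Stoch. Dyn. **1**, 193 (2001).
19. M. Thaler, Studia Math. **143**, 103 (2000).
20. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).
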